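\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\p}{\partial}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Integrable and form bounded potentials]{Inverse boundary problems for polyharmonic operators with integrable and form bounded potentials}
\author{Claude}
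\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cauchy data of $(-\Delta)^m+q$ on a bounded open set in $\R^n$, $n\ge3$, determine every potential $q\in L^1$ whose quadratic form satisfies G\aa rding's inequality. This replaces the condition $q\in L^{n/2m}$, $n>2m$, of Krupchyk and Uhlmann. If $m\le2$ or $n=3$, the same holds for all form bounded distributions satisfying that inequality. For all $m$ and $n\geq 3$ we also determine sums of derivatives of order at most $m$ of continuous functions, which reaches the smoothness index $-m$ conjectured by Brown and Gauthier.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge3$ and $m\ge1$, and a bounded open set $\Omega\subset\R^n$ with smooth boundary. We consider $(-\Delta)^m+q$ for complex potentials $q$ that allow a variational treatment of the Dirichlet problem. Write $\|\cdot\|$ for the $L^2$ norm, and set
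\[
\|\nabla^m u\|^2=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\|D^\alpha u\|^2,\qquad q(u,v)=\langle q,u\overline v\rangle .
\]
We call $q$ \emph{admissible} if $q=V+Q$, where $V\in L^1(\R^n)$ vanishes outside $\Omega$, $Q$ is a distribution supported in $\overline\Omega$, and for some $\delta\in(0,1)$, $C>0$ and all $u,v\in C_0^\infty(\R^n)$,
\begin{gather}
|Q(u,v)|\le C\|u\|_{H^m}\|v\|_{H^m},\label{eq_fb}\\
\|\nabla^m u\|^2+\Re q(u,u)\ge\delta\Big(\|\nabla^m u\|^2+\int|V||u|^2dx\Big)-C\|u\|^2.\label{eq_gard}
\end{gather}
Thus $Q$ is form bounded and G\aa rding's inequality holds. The constant in \eqref{eq_fb} need not be small, and $V$ need not be form bounded.

On the energy space $\cH_q=\{u\in H^m(\Omega):|V|^{1/2}u\in L^2\}$ we have the bounded form
\[
a_q(u,v)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int_\Omega D^\alpha u\,\overline{D^\alpha v}\,dx+q(u,v),
\]
see Appendix \ref{sec_app}. Let $\gamma u=(\p_\nu^ju|_{\p\Omega})_{j=0}^{m-1}$, with $\nu$ the outer normal. A \emph{solution} is a function $u\in\cH_q$ such that $a_q(u,v)=0$ whenever $v\in\cH_q$ and $\gamma v=0$. Its Neumann data $\mathcal N_qu$ are defined by $\langle\mathcal N_qu,\overline{\gamma v}\rangle=a_q(u,v)$, $v\in C^\infty(\overline\Omega)$. The set of Cauchy data is
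\[
\cC_q=\{(\gamma u,\mathcal N_qu):u\text{ is a solution}\}.
\]
If $0$ is not a Dirichlet eigenvalue, $\cC_q$ is the graph of the Dirichlet--to--Neumann map. The inverse problem asks whether $\cC_q$ determines $q$.

For $m=1$, uniqueness goes back to \cite{SU} for bounded potentials. It was extended to $L^p$, $p>n/2$, in \cite{Ch}, and to $L^{n/2}$ by Lavine and Nachman \cite{Na}. Distributional potentials arise from rough conductivities. Haberman and Tataru \cite{HT} treated $C^1$ conductivities by an averaging argument, and Haberman \cite{Ha} reached $W^{1,n}$ for $n=3,4$. Recently Chen, Jiang, Liu and Tao obtained $W^{1,n}$ in the remaining dimensions \cite{CJLT1}, and then uniformly elliptic conductivities in $W^{1,2}$ and in a range of H\"older classes \cite{CJLT2}.

For $m=2$ the first results are in \cite{Is,Ik}. Krupchyk and Uhlmann \cite{KU} proved uniqueness for all $m$ when $q\in L^{n/2m}(\Omega)$ and $n>2m$. Potentials of negative order, together with other lower order terms, were studied in \cite{As,AI,BG,BFG}. For $m\geq2$, the range obtained by Brown and Gauthier \cite{BG} is
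\begin{equation}\label{eq_BG}
q\in W^{-s,p},\qquad p\ge2,\qquad s<\frac m2+1,\qquad s+\frac np<m.
\end{equation}
It is conjectured in \cite{BG,BFG} that the right smoothness threshold is $s=m$.

Our aim is to assume as little as possible beyond admissibility. The main result is the following.

\begin{thm}\label{thm_1}
Let $n\ge3$, $m\ge1$, and let $q_j=V_j+Q_j$, $j=1,2$, be admissible. When $m\ge3$, suppose also that $Q_j\in H^{-1-m/2}(\R^n)$. If $\cC_{q_1}=\cC_{q_2}$, then $q_1=q_2$.
\end{thm}

There is thus no additional hypothesis when $m\le2$, nor for any $m$ when $Q_j=0$. To list some concrete classes, put $p_*=n/m$ if $n>2m$, let $p_*\in(2,\infty)$ be arbitrary if $n=2m$, and put $p_*=2$ if $n<2m$.

\begin{cor}\label{cor_1}
Among potentials supported in $\overline\Omega$, the Cauchy data determine $q$ in each of the following classes.
\begin{itemize}
\item[(i)] $q=q'+q''$ with $0\le q'\in L^1(\Omega)$ and $q''\in L^r(\Omega)$, where $r=n/2m$ if $n>2m$, $r>1$ if $n=2m$, and $r=1$ if $n<2m$.
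\item[(ii)] $m\le2$ and $q\in W^{-m,p_*}(\R^n)$.
\item[(iii)] $m\ge3$ and $q\in W^{-s,p}(\R^n)$, where $2\le p<\infty$, $s\le m/2+1$ and $s+n/p\le2m$.
\end{itemize}
\end{cor}

Part (i) contains the uniqueness theorem of \cite{KU}. Part (ii) is the full class in which weak solutions are defined in \cite{BG}. Part (iii) replaces the last condition in \eqref{eq_BG} by the scale invariant one. Our second theorem crosses the threshold $s=m/2+1$ when $m\ge3$.

\begin{thm}\label{thm_2}
Let $m\ge3$, and let $q_1,q_2$ be distributions supported in $\overline\Omega$. Suppose that either
\begin{itemize}
\item[(a)] $n=3$ and $q_j\in H^{-m}(\R^3)$, or
\item[(b)] $n\ge3$ and $q_j=\sum_{|\alpha|\le m}\p^\alpha f_{j,\alpha}$, with $f_{j,\alpha}$ continuous and compactly supported.
\end{itemize}
Then $q_1,q_2$ are admissible, and $\cC_{q_1}=\cC_{q_2}$ implies $q_1=q_2$.
\end{thm}

By Sobolev embedding, (b) covers $W^{-s,p}$ whenever $s+n/p<m$, so the restriction $s<m/2+1$ in \eqref{eq_BG} can be dropped. If $n=3$ and $m\ge2$, every admissible potential lies in $H^{-m}$. The two theorems therefore give uniqueness for \emph{all} admissible potentials if $m\le2$ or $n=3$. For $m\ge3$ and $n\ge4$ we do not obtain this. In particular, the class $W^{-m,p}$ with $p<\infty$ remains open there.

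The proof of Theorem \ref{thm_1} follows the averaged trace norm method of \cite{CJLT1}. One corrects superpositions of harmonic exponentials to exact solutions at the price of a small number of linear constraints, and then shows that the trace norm of an operator built from $q_1-q_2$ is small on average. That scheme is due to \cite{CJLT1}, and it was applied to $W^{1,2}$ conductivities in \cite{CJLT2}; the latter result is not contained in ours. We also use the weights and the averaging of \cite{HT,BG}, and the shifted lattice of \cite{Hah}. The ingredients added here are a Carleman estimate whose high frequency part rests on \eqref{eq_gard} alone, an integral identity that does not require $\cH_{q_1}=\cH_{q_2}$, and averaged bounds of higher order, which are borderline by a logarithm when $m=2$.

Under the hypotheses of Theorem \ref{thm_2}, the usual bounds for the error terms grow with the large parameter. Instead of passing to a limit, we estimate these terms by a small multiple of a weighted norm of $q_1-q_2$ and absorb them over all scales. A related iterative gain of regularity is used for H\"older conductivities in \cite{CJLT2}.

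Section \ref{sec_carl} proves the Carleman estimate, Section \ref{sec_cgo} constructs the solutions, and Section \ref{sec_avg} contains the averaged estimates. The theorems are proved in Sections \ref{sec_pf1} and \ref{sec_pf2}. Appendix \ref{sec_app} treats the direct problem, Corollary \ref{cor_1} and the integral identity.

\section{A Carleman estimate on a subspace of finite codimension}\label{sec_carl}

After a dilation we may assume that $\overline\Omega$ lies in the open unit ball $B$. Fix a radial $\chi\in C_0^\infty(\{|x|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on $B$. We write $\hat f(k)=\langle f,e^{-ix\cdot k}\rangle$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. Constants will be independent of the parameter $\tau\ge1$ and unaffected by rotations of $\Omega$ and the potentials.

The operator $P_\tau=e^{-\tau x_1}(-\Delta)e^{\tau x_1}$ has the symbol $p_\tau(\xi)=|\xi|^2-\tau^2-2i\tau\xi_1$. Put
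\[
\omega(\xi)=\max(|p_\tau(\xi)|,\tau)^m .
\]
Since $|\xi|\le2\max(|p_\tau(\xi)|,\tau)$, expanding $p_\tau(\xi+y)$ gives the last of the bounds
\begin{equation}\label{eq_omega}
\omega\ge\tau^m,\qquad\omega(\xi)\sim|\xi|^{2m}\ \text{ for }|\xi|\ge2\tau,\qquad\omega(\xi+y)\le C\langle y\rangle^{2m}\omega(\xi).
\end{equation}

Let $U=(-\pi,\pi)^n$, $\Gamma=\Z^n+(\frac12,0,\dots,0)$ and $e_\xi(x)=(2\pi)^{-n/2}e^{ix\cdot\xi}$. The $e_\xi$, $\xi\in\Gamma$, form an orthonormal basis of $L^2(U)$. On $\Gamma$ we have $\omega=|p_\tau|^m$, and we let $J$ be the unitary multiplier $p_\tau^m/\omega$. If $u$ belongs to $L^2(U)$, or is a distribution with compact support in $U$, we denote its coefficients in this basis by $u_\xi$ and set
\[
|u|_\pm^2=\sum_{\xi\in\Gamma}\omega(\xi)^{\pm1}|u_\xi|^2.
\]

Let $q=V+Q$ be admissible. Define a Hilbert space $X\subset L^2(U)$ and a bounded form on it by
\[
\|u\|_X^2=|u|_+^2+\int|V||u|^2dx,\qquad b(u,v)=\sum_{\xi\in\Gamma}p_\tau(\xi)^mu_\xi\overline{v_\xi}+q(u,v).
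\]
By \eqref{eq_fb}, $Q=\chi Q\in H^{-m}$. For $\phi\in C^\infty(\R^n)$ we introduce the seminorm
\[
[\phi]^2=|Q\phi|_-^2+|\overline Q\phi|_-^2+\int\mu_\tau|\phi|^2dx,\qquad\mu_\tau=\min(|V|,\tau^{-m}|V|^2).
\]
As $|V|^2\le\mu_\tau(|V|+\tau^m)$ and $\omega\ge\tau^m$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq_pair}
|q(\phi,v)|+|q(v,\phi)|\le C[\phi]\,\|v\|_X,\qquad v\in X.
\end{equation}

\begin{prop}\label{prop_carl}
Let $K\ge2$ be a sufficiently large constant, and put
\[
\cD=\sum_{\eta\in\Gamma,\ |\eta|\le K\tau}\omega(\eta)^{-1}[e_\eta]^2 .
\]
There is a closed subspace $X_0\subset X$ of codimension at most $C\cD$ such that
\begin{equation}\label{eq_carl}
\|v\|_X\le C\sup_{\|u\|_X=1}|b(u,v)|,\qquad v\in X_0.
\end{equation}
The same statement holds for the form $b^*(u,v)=\overline{b(v,u)}$.
\end{prop}

\begin{proof}
Let $\cL$ be the span of the $e_\eta$ with $\eta\in\Gamma$, $|\eta|\le K\tau$. Split $v\in X$ as $v'+v''$, with $v'\in\cL$ and $v''\perp\cL$ in $L^2(U)$. Since $v'$ is smooth, $v''\in X$.

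On the spectrum of $v''$ we have $|p_\tau(\xi)^m-|\xi|^{2m}|\le CK^{-1}|\xi|^{2m}$. Also,
\[
\|\nabla^m(\chi v'')\|\le(1+CK^{-1})\|\nabla^mv''\|,\qquad\|v''\|\le K^{-m}\|\nabla^mv''\|.
\]
By Lemma \ref{lem_dense} we may apply \eqref{eq_gard} to $\chi v''$. This gives
\begin{equation}\label{eq_high}
\Re b(v'',v'')\ge(\delta-CK^{-1})\|\nabla^mv''\|^2+\delta\int|V||v''|^2dx\ge c\|v''\|_X^2,
\end{equation}
with $0<c<1$, once $K$ is large.

The Hermitian form $[\cdot]^2$ on $(\cL,|\cdot|_+)$ has trace $\cD$. Given $\kappa\in(0,1)$, there is therefore a subspace $\cL_0\subset\cL$ of codimension at most $\kappa^{-2}\cD$ on which $[\phi]\le\kappa|\phi|_+$. Since $|V|\le\mu_\tau+\tau^m$, we have $\|\phi\|_X^2\le3|\phi|_+^2$ on $\cL_0$. Define
\[
X_0=\{v\in X:v'\in\cL_0,\ J^*v'\in\cL_0\},
\]
which has codimension at most $2\kappa^{-2}\cD$. For $v\in X_0$ put $u=J^*v'+v''$ and $N^2=|v'|_+^2+\|v''\|_X^2$. Then $\|u\|_X,\|v\|_X\le2N$, and
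\[
b(u,v)=|v'|_+^2+b(v'',v'')+q(J^*v',v)+q(v'',v').
\]
By \eqref{eq_pair} and \eqref{eq_high}, $\Re b(u,v)\ge(c-C\kappa)N^2$. A small fixed $\kappa$ yields \eqref{eq_carl}. Passing to $b^*$ replaces $(p_\tau,q)$ by $(\overline{p_\tau},\overline q)$, which changes neither $X$ nor $[\cdot]$.
\end{proof}

\section{Construction of complex geometric optics solutions}\label{sec_cgo}

Let $\Sigma=\Sigma_\tau=\{\eta:\eta_1=0,\ |\eta|=\tau\}$, with surface measure $\sigma$, so that $\sigma(\Sigma)\sim\tau^{n-2}$. For $g\in L^2(\Sigma)$ put
\[
Eg=\int_\Sigma g(\eta)e_\eta\,d\sigma(\eta).
\]
Then $P_\tau Eg=P_\tau^*Eg=0$. By \eqref{eq_omega}, for every $N$,
\begin{equation}\label{eq_kernel}
\omega(\xi)^{1/2}|(\chi e_\eta)_\xi|\le C_N\tau^{m/2}\langle\xi-\eta\rangle^{-N},\qquad\xi\in\Gamma,\ \eta\in\Sigma.
\end{equation}
A ball of radius $r$ has $\sigma$-measure at most $Cr^{n-2}$. Hence Schur's test gives
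\begin{equation}\label{eq_E}
|\chi Eg|_+\le C\tau^{m/2}\|g\|,\qquad\text{and so}\quad\|Eg\|_{L^2(B)}\le C\|g\|.
\end{equation}

We look for solutions $e^{\tau x_1}(Eg+r)$ of the equation and $e^{-\tau x_1}(Eg+r)$ of its adjoint, with $r\in X$. This leads, respectively, to
\begin{align}
b(r,v)+q(Eg,v)&=0\quad\text{for all }v\in X,\label{eq_r}\\
b(v,r)+q(v,Eg)&=0\quad\text{for all }v\in X.\label{eq_radj}
\end{align}

\begin{prop}\label{prop_cgo}
There is a closed subspace $Y\subset L^2(\Sigma)$ of codimension at most $C\cD$ such that, for $g\in Y$, \eqref{eq_r} has a solution with $\|r\|_X\le C[Eg]$. The same holds for \eqref{eq_radj}, with another such subspace.
\end{prop}

\begin{proof}
By \eqref{eq_carl}, the adjoint of the map $r\mapsto b(r,\cdot)|_{X_0}$ is bounded below. This map therefore has a linear right inverse of norm at most $C$. Together with \eqref{eq_pair}, this provides $r$, depending linearly and continuously on $g$, such that $\|r\|_X\le C[Eg]$ and the equality in \eqref{eq_r} holds for $v\in X_0$. Requiring it also on a basis of a complement of $X_0$ imposes at most $C\cD$ continuous linear conditions on $g$. For \eqref{eq_radj} use $b^*$.
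\end{proof}

For a compactly supported distribution $f$, define an operator $M_f$ on $L^2(\Sigma)$ by $(M_fg_1,g_2)=f(Eg_1,Eg_2)$. Its kernel is $(2\pi)^{-n}\hat f(\xi-\eta)$.

\section{Averaged estimates}\label{sec_avg}

For $\Theta\in O(n)$, we apply the preceding constructions to $\Theta^{-1}\Omega$ and the rotated potentials. This preserves admissibility and the equality of Cauchy data. Every distribution $f$ is then replaced by $f\circ\Theta$, whose Fourier transform is $\hat f(\Theta k)$. The rotation is suppressed in expressions such as $M_f$ and $|fe_\eta|_-$. Given $T\ge2$, let $\E$ be the average over $\Theta$, with respect to Haar measure, and over $\tau\in[T,2T]$.

In this section $f\in H^{-m}(\R^n)$ is supported in $B$. Suppose that $\rho>0$ satisfies $\rho(k+y)\le C\langle y\rangle^{2m}\rho(k)$. From $\hat f=(2\pi)^{-n}\hat f*\hat\chi$ we get $|\hat f|^2\le C|\hat f|^2*|\hat\chi|$, and hence
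\begin{equation}\label{eq_sample}
\sum_{\xi\in\Gamma}\frac{|\hat f(\xi-\eta)|^2}{\rho(\xi-\eta)}\le C\int\frac{|\hat f(k)|^2}{\rho(k)}\,dk,\qquad\eta\in\R^n.
\end{equation}

Set $K'=K+\sqrt n$, $R=4K'+4$, and
\[
\beta(\lambda)=\frac1{\lambda^2}\int_0^\lambda\frac{t\,dt}{(1+t)^m}\sim
\begin{cases}
\langle\lambda\rangle^{-1},&m=1,\\
\langle\lambda\rangle^{-2}\log(2+\lambda),&m=2,\\
\langle\lambda\rangle^{-2},&m\ge3.
\end{cases}
\]
We shall use the quantities $A_T=T^{n-m}\beta(T)\le CT^{n-2}$ and
\begin{gather*}
h_T(f)=T^{-m}\int_{|k|\le RT}\beta(|k|)|\hat f|^2dk+\int_{|k|>RT}|k|^{-2m}|\hat f|^2dk,\\
I_f(T)=\int_{|k|\le T}|k|^{-2}|\hat f|^2dk.
\end{gather*}
Note that $h_T(\overline f)=h_T(f)$, and that $I_f(T)<\infty$ because $n\ge3$.

\begin{prop}\label{prop_avg}
With sums taken over $\eta\in\Gamma$, $|\eta|\le K\tau$, we have $\sum\omega(\eta)^{-1}\le CA_T$ and
\[
\E\int_\Sigma|fe_\eta|_-^2\,d\sigma(\eta)\le CT^{n-2}h_T(f),\qquad\E\sum\omega(\eta)^{-1}|fe_\eta|_-^2\le CA_Th_T(f).
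\]
\end{prop}

\begin{proof}
Let $d(y)=\dist(y,\Sigma_1)$ and $\omega_0(y)=(d(y)+1/T)^m$. Since
\[
d(y)\le2|y_1|+\big||y|-1\big|\le2|p_1(y)|,
\]
we have $\omega(\tau y)\ge cT^{2m}\omega_0(y)$. The sphere $\Sigma_1$ has codimension two. Thus, in any ball $B_r$ of radius $r\le R$, the set $\{d\le t\}$ has measure at most $Cr^{n-2}\min(t,r)^2$. It follows that
\begin{equation}\label{eq_ball}
r^{-n}\int_{B_r}\omega_0^{-1}dy\le Cr^{-2}\int_0^r\frac{t\,dt}{(t+1/T)^m}=CT^m\beta(rT).
\end{equation}

By \eqref{eq_sample},
\[
|fe_\eta|_-^2\le CF(\eta),\qquad F(\eta)=\int\frac{|\hat f(k)|^2}{\omega(\eta+\Theta^{-1}k)}\,dk.
\]
Fix $y$ with $|y|\le K'$. If $0<|k|\le RT$, the random vector $\Theta^{-1}k/\tau$ lies in the ball of radius $r=|k|/T$ about the origin and has density at most $Cr^{-n}$. So \eqref{eq_ball} gives
\[
\E\,\omega(\tau y+\Theta^{-1}k)^{-1}\le CT^{-m}\beta(|k|).
\]
If $|k|>RT$, then $|\tau y+\Theta^{-1}k|\ge|k|/2\ge2\tau$, and the left side is at most $C|k|^{-2m}$. Consequently $\E F(\tau y)\le Ch_T(f)$. Integration over $y\in\Sigma_1$ proves the estimate on $\Sigma$.

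By \eqref{eq_omega}, $\omega$ and $F$ vary by a bounded factor on unit cubes. Hence
\[
\sum\omega(\eta)^{-1}F(\eta)\le CT^{n-2m}\int_{|y|\le K'}\omega_0(y)^{-1}F(\tau y)\,dy,
\]
and the same holds with $1$ in place of $F$. The other two estimates now follow from \eqref{eq_ball} with $r=K'$.
\end{proof}

\begin{lem}\label{lem_M}
We have $\E\|M_f\|_{\HS}^2\le CT^{n-2}I_f(4T)$. Moreover, for $t\le T$ and $\tau\in[T,2T]$,
\begin{equation}\label{eq_lower}
\iint_{\xi,\eta\in\Sigma,\ |\xi-\eta|\le t}|\hat f(\Theta(\xi-\eta))|^2d\sigma\,d\sigma\ge cT^{n-2}I_f(t,\Theta),
\end{equation}
where $I_f(t,\Theta)\ge0$ does not depend on $\tau$ and has average $I_f(t)$ over $\Theta$.
\end{lem}

\begin{proof}
The angle $\theta$ between $\xi$ and $\eta$ has density proportional to $\sin^{n-3}\theta$, and $|\xi-\eta|=2\tau\sin(\theta/2)$. So the image of $\sigma\otimes\sigma$ under $k=\xi-\eta$ is the measure
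\[
c_n\tau^{n-2}|k|^{-1}\Big(1-\frac{|k|^2}{4\tau^2}\Big)^{(n-4)/2}dk\quad\text{on }\{k_1=0,\ |k|<2\tau\}.
\]
The last factor is bounded below for $|k|\le T$. Its average over $\tau\in[T,2T]$, with the value $0$ when $2\tau\le|k|$, is bounded above, also for $n=3$. By polar coordinates, the average over $\Theta$ of
\[
\int_{k_1=0,\ |k|\le t}|k|^{-1}|\hat f(\Theta k)|^2dk
\]
is a constant multiple of $I_f(t)$. Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{thm_1}}\label{sec_pf1}

Put $w=q_1-q_2=V+Q$, where $V=V_1-V_2$ and $Q=Q_1-Q_2$. Objects associated with $q_j$ carry the index $j$. We use the same $K$ for both potentials, and write $[\cdot]^2=[\cdot]_1^2+[\cdot]_2^2$ and $\cD=\cD_1+\cD_2$.

Proposition \ref{prop_cgo} gives a subspace $Y_1$ for \eqref{eq_r} with $q_1$, and a subspace $Y_2$ for \eqref{eq_radj} with $q_2$. Let $\Pi_j$ be the orthogonal projection onto $Y_j$. For $g_j\in Y_j$, Lemma \ref{lem_identity} and \eqref{eq_pair} give
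\[
|(M_wg_1,g_2)|=|q_2(Eg_1,r_2)-q_1(r_1,Eg_2)|\le C[Eg_1][Eg_2].
\]
We have $[Eg]=\|Gg\|$ for a Hilbert--Schmidt operator $G$ with $\|G\|_{\HS}^2=\int_\Sigma[e_\eta]^2d\sigma$. Summing over pairs of orthonormal systems and using the Cauchy--Schwarz inequality, we bound the trace norm:
\begin{equation}\label{eq_good}
\|\Pi_2M_w\Pi_1\|_{\tr}\le C\int_\Sigma[e_\eta]^2d\sigma .
\end{equation}

For any operator $M$, the difference
\[
M-\Pi_2M\Pi_1=(1-\Pi_2)M+\Pi_2M(1-\Pi_1)
\]
has rank at most $C\cD$. Its trace norm is thus bounded by a constant times each of $\cD\|M\|$, $\cD^{1/2}\|M\|_{\HS}$ and $\|M\|_{\tr}$. Split $V=V'+V''$ with $V'$ bounded and both terms supported in $B$. By \eqref{eq_E}, $\|M_{V'}\|\le C\|V'\|_{L^\infty}$. Also $\|M_{V''}\|_{\tr}\le C\tau^{n-2}\|V''\|_{L^1}$, since $M_{V''}$ is the integral against $V''$ of rank one operators of norm $(2\pi)^{-n}\sigma(\Sigma)$. With \eqref{eq_good} we obtain
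\begin{equation}\label{eq_trace}
\|M_w\|_{\tr}\le C\Big(\int_\Sigma[e_\eta]^2d\sigma+\cD\|V'\|_{L^\infty}+T^{n-2}\|V''\|_{L^1}+\cD^{1/2}\|M_Q\|_{\HS}\Big).
\end{equation}

Fix $t>0$ and let $T\ge t$. The operator $Z$ with kernel
\[
Z(\eta,\xi)=1_{|\xi-\eta|\le t}\,\overline{\hat w(\Theta(\xi-\eta))}
\]
has norm at most $C_t$, by Schur's test. Up to a constant, the trace of $M_wZ$ is the left side of \eqref{eq_lower} for $f=w$. Hence $T^{n-2}I_w(t,\Theta)\le C_t\|M_w\|_{\tr}$. We insert \eqref{eq_trace} and average. By Proposition \ref{prop_avg},
\[
\E\int_\Sigma[e_\eta]^2d\sigma\le CT^{n-2}\varepsilon_T,\qquad\E\cD\le CA_T\varepsilon_T,
\]
where $\varepsilon_T=\sum_{j=1}^2\big(h_T(Q_j)+\|\mu_{j,T}\|_{L^1}\big)$. Using Lemma \ref{lem_M} and the Cauchy--Schwarz inequality for the last term of \eqref{eq_trace}, we arrive at
\begin{equation}\label{eq_final}
I_w(t)\le C_t\Big(\varepsilon_T(1+\|V'\|_{L^\infty})+\|V''\|_{L^1}+(\varepsilon_TH_T)^{1/2}\Big),
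\end{equation}
where $H_T=T^{2-m}\beta(T)I_Q(4T)$.

We claim that $\varepsilon_T\to0$ and $H_T=O(1)$ along some sequence $T\to\infty$. By dominated convergence $\|\mu_{j,T}\|_{L^1}\to0$. The integral over $|k|>RT$ in $h_T(Q_j)$ also tends to zero, since $Q_j\in H^{-m}$. It remains to consider $H_T$ and the integral over $|k|\le RT$.

If $m=1$, then $T^{-1}\beta(|k|)\le C\langle k\rangle^{-2}$ in this region. The integral tends to zero by dominated convergence, and $H_T\le C\int|k|^{-2}|\hat Q|^2dk<\infty$.

If $m\ge3$, then $T^{-m}\beta(|k|)\le C\langle k\rangle^{-m-2}$ in this region. Since $Q_j\in H^{-1-m/2}$, the integral again tends to zero, and $H_T\le CT^{-m}I_Q(4T)=O(1)$.

If $m=2$, both quantities are at most $C\Phi(T)\log T$, where $\Phi(T)=T^{-2}\sum_jI_{Q_j}(RT)$. By Fubini's theorem,
\[
\int_2^\infty\Phi(T)\frac{dT}T\le C\sum_j\int|k|^{-2}\langle k\rangle^{-2}|\hat Q_j|^2dk<\infty .
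\]
Since $\int_2^\infty(T\log T)^{-1}dT=\infty$, we have $\liminf_{T\to\infty}\Phi(T)\log T=0$. This proves the claim.

Along this sequence, \eqref{eq_final} gives $I_w(t)\le C_t\|V''\|_{L^1}$. The norm on the right can be made arbitrarily small. So $I_w(t)=0$ for every $t$, and $w=0$. \qed

\section{Proof of Theorem \ref{thm_2}}\label{sec_pf2}

The potentials are admissible with $V_j=0$, as shown in Appendix \ref{sec_app}. In case (b) we dilate so that the $f_{j,\alpha}$ are supported in $B$. Proposition \ref{prop_carl} will not be used, and we take $K=2$. Since $m\ge3$, we have $A_T\sim T^{n-2-m}$. As before, $w=q_1-q_2$.

Let $S_f$ be the operator on $\ell^2(\Gamma)$ with matrix
\[
(2\pi)^{-n}\omega(\xi)^{-1/2}\hat f(\Theta(\xi-\eta))\,\omega(\eta)^{-1/2}.
\]
Under the isometry $u\mapsto(\omega(\xi)^{1/2}u_\xi)$ from $X$ onto $\ell^2(\Gamma)$, it represents the form $f(u,v)$. Write $S_j=S_{q_j}$, so that $J+S_j$ represents $b_j$. Let $\Pi$ be the projection onto the indices $|\xi|>2\tau$.

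\begin{lem}\label{lem_small}
Let $0<\varepsilon\le1/2$. For all large $T$ and every $\Theta$, the set of $\tau\in[T,2T]$ for which $\|S_1\|,\|S_2\|\le\varepsilon$ has measure at least $T/2$. In case (b), also
\begin{equation}\label{eq_hl}
\|\Pi S_j(1-\Pi)\|+\|\Pi S_j^*(1-\Pi)\|\le CT^{-m/2}.
\end{equation}
\end{lem}

\begin{proof}
Consider case (b). By \eqref{eq_omega}, $\|\p^\alpha u\|\le CT^{|\alpha|-m/2}|u|_+$ for $|\alpha|\le m$. If $u$ has spectrum in $\{|\xi|>2\tau\}$, this improves to $CT^{|\alpha|-m}|u|_+$. The Leibniz rule now gives \eqref{eq_hl}, as well as
\[
\|S_j\|\le C\sum_\alpha\|f_{j,\alpha}\|_{L^\infty}.
\]
For bounded $f$ we have $\|S_f\|\le T^{-m}\|f\|_{L^\infty}$. Approximating the $f_{j,\alpha}$ uniformly by functions in $C_0^\infty(B)$, we see that $\|S_j\|\to0$, uniformly in $\Theta$ and $\tau$.

Consider case (a). By \eqref{eq_sample} and \eqref{eq_omega},
\[
\|S_j\|_{\HS}^2\le C\int|\hat q_j(\Theta k)|^2L_\tau(k)\,dk,\qquad L_\tau(k)=\int_{\R^3}\frac{d\eta}{\omega(\eta)\omega(\eta+k)}.
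\]
If $|k|\ge8T$, one of $|\eta|$ and $|\eta+k|$ is at least $|k|/2\ge2\tau$. By \eqref{eq_ball} and \eqref{eq_omega}, $\int_{\R^3}\omega^{-1}\le CT^{1-m}$. Hence $L_\tau(k)\le C|k|^{-2m}$ for such $k$. We next show that
\begin{equation}\label{eq_L}
\frac1T\int_T^{2T}L_\tau(k)\,d\tau\le CT^{1-2m}\langle k\rangle^{-1},\qquad|k|\le8T.
\end{equation}
The region $|\eta|\ge12T$ contributes $O(T^{3-4m})$, which is acceptable. In the remaining region we use
\[
\omega(\eta)\ge cT^m\langle\eta_1\rangle^{m/2}\langle|\eta|-\tau\rangle^{m/2},\qquad
\int_\R\frac{ds}{\langle a-s\rangle^{m/2}\langle a'-s\rangle^{m/2}}\le\frac C{\langle a-a'\rangle^{m/2}},
\]
the latter being valid as $m/2>1$. There we also have $\big||\eta+k|-|\eta|\big|\ge c\,\big|2\eta\cdot k+|k|^2\big|/T$. So the contribution to \eqref{eq_L} is at most
\[
CT^{-1-2m}\int_{|\eta|\le12T}\langle\eta_1\rangle^{-m/2}\langle\eta_1+k_1\rangle^{-m/2}\Big\langle\frac{2\eta\cdot k+|k|^2}T\Big\rangle^{-m/2}d\eta.
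\]
If $|k|\le1$ or $|k_1|\ge|k|/2$, we drop the last factor and bound the integral by $CT^2\langle k_1\rangle^{-m/2}$. Otherwise $k'=(k_2,k_3)$ satisfies $|k'|\ge|k|/2$, and integrating first in the direction of $k'$ bounds it by $CT^2/|k|$. This proves \eqref{eq_L}. Therefore, for every $\Theta$,
\[
\frac1T\int_T^{2T}\|S_j\|_{\HS}^2d\tau\le C\int\langle k\rangle^{-2m}|\hat q_j(k)|^2\min(1,\langle k\rangle/T)^{2m-1}dk .
\]
The right side tends to zero, and Chebyshev's inequality finishes the argument.
\end{proof}

Fix $\varepsilon$, and let $(\Theta,\tau)$ be such that $\|S_1\|,\|S_2\|\le\varepsilon$. Below, constants are independent of $\varepsilon$, and the $o(\cdot)$ terms are uniform in $(\Theta,\tau)$ as $T\to\infty$.

Define $\cE:L^2(\Sigma)\to\ell^2(\Gamma)$ by $\cE g=(\omega(\xi)^{1/2}(\chi Eg)_\xi)$. By \eqref{eq_E} and \eqref{eq_kernel}, $\|\cE\|\le CT^{m/2}$ and $\|\Pi\cE\|_{\HS}=O(T^{-N})$ for all $N$. Define $\cE_1$ and $\cE_2$ by
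\begin{equation}\label{eq_Ej}
(J+S_1)\cE_1=J\cE,\qquad(J+S_2)^*\cE_2=J^*\cE .
\end{equation}
Then $\|\cE_j-\cE\|\le C\varepsilon T^{m/2}$. The vector $(\cE_1-\cE)g$ represents the solution of \eqref{eq_r} for $q_1$, and $(\cE_2-\cE)g$ that of \eqref{eq_radj} for $q_2$. By Lemma \ref{lem_identity}, $\cE_2^*S_w\cE_1=0$, and so
\begin{equation}\label{eq_Mw}
M_w=\cE^*S_w\cE-\cE_2^*S_w\cE_1.
\end{equation}

We separate the part $\Pi S_w\Pi$, which need not be Hilbert--Schmidt when $n$ is large. Since $S_w^*=S_{\overline w}$, Proposition \ref{prop_avg} gives
\begin{equation}\label{eq_Slow}
\E\|S_w-\Pi S_w\Pi\|_{\HS}^2\le CA_Th_T(w).
\end{equation}
For $f\in H^{-m}$ put $\theta_T(f)=\int(T+|k|)^{-2m}|\hat f|^2dk$. Then $\theta_T(f)\to0$ and $\theta_T(f)\le Ch_T(f)$. If $|\xi|>2\tau$ and $|\xi|\ge|\eta|$, then $\omega(\xi)\ge c(T+|\xi-\eta|)^{2m}$. Combining this with \eqref{eq_sample}, we get
\begin{gather}
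\|\Pi S_1(1-\Pi)\|_{\HS}^2\le CA_T\theta_T(q_1),\label{eq_hlHS}\\
\|\Pi S_w\Pi\|_{\HS}^2\le CT^{3-2m}\theta_T(w)\le CA_Th_T(w)\quad\text{if }n=3.\label{eq_hh}
\end{gather}
Write $S_w=S'+S''$, with $S''=0$ in case (a) and $S''=\Pi S_w\Pi$ in case (b). By \eqref{eq_Slow} and \eqref{eq_hh}, in both cases
\begin{equation}\label{eq_Sprime}
\E\|S'\|_{\HS}^2\le CT^{n-2-m}h_T(w).
\end{equation}

Let us estimate the contribution of $S''$ to \eqref{eq_Mw} in case (b). From \eqref{eq_Ej},
\[
(J+\Pi S_1\Pi)\Pi\cE_1=J\Pi\cE-\Pi S_1(1-\Pi)\cE_1,
\]
and $J+\Pi S_1\Pi$ has an inverse of norm at most $2$. Thus \eqref{eq_hlHS} gives $\|\Pi\cE_1\|_{\HS}^2=o(A_TT^m)=o(T^{n-2})$. The analogous identity for $\cE_2$ and \eqref{eq_hl} give $\|\Pi\cE_2\|\le C$. As $\|S_w\|\le1$, it follows that
\[
\|\cE^*S''\cE\|_{\HS}^2+\|\cE_2^*S''\cE_1\|_{\HS}^2=o(T^{n-2}).
\]
In the terms containing $S'$ we use the bound on $\cE_j-\cE$. In both cases \eqref{eq_Mw} then yields
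\[
\|M_w\|_{\HS}^2\le C\varepsilon^2T^{2m}\|S'\|_{\HS}^2+o(T^{n-2}).
\]
By \eqref{eq_lower}, the left side is at least $cT^{n-2}I_w(T,\Theta)$, a quantity independent of $\tau$. We integrate over the set of $\tau$ given by Lemma \ref{lem_small}, and then over $\Theta$. With \eqref{eq_Sprime} we obtain
\begin{equation}\label{eq_boot}
I_w(T)\le C\varepsilon^2\Big(I_w(RT)+T^m\int_{|k|>T}|k|^{-2m}|\hat w|^2dk\Big)+o(1),\qquad T\to\infty.
\end{equation}

To absorb the right side, set
\[
\cI(T)=\int\frac{|\hat w(k)|^2}{|k|^2}\min\Big(1,\frac T{|k|}\Big)^{2m-2}dk=(2m-2)\int_T^\infty\Big(\frac Tt\Big)^{2m-2}I_w(t)\frac{dt}t .
\]
This is finite because $w\in H^{-m}$. It is nondecreasing, and $\cI(RT)\le R^{2m-2}\cI(T)$. For $t\ge T$ we also have
\[
\int_{|k|>t}|k|^{-2m}|\hat w|^2dk\le T^{2-2m}\cI(T).
\]
Apply \eqref{eq_boot} at each $t\ge T$ and integrate against $(T/t)^{2m-2}dt/t$. The result is
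\[
\cI(T)\le C\varepsilon^2\Big(R^{2m-2}+\int_T^\infty t^{1-m}dt\Big)\cI(T)+o(1).
\]
The integral is at most $1$, since $m\ge3$. Choosing $\varepsilon$ small, we conclude that $\cI(T)\to0$. Being nonnegative and nondecreasing, $\cI$ vanishes, and so $w=0$. \qed

\appendix

\section{The direct problem and the integral identity}\label{sec_app}

Let $q=V+Q$ be admissible. By \eqref{eq_fb}, $Q(u,v)$ extends to $H^m(\R^n)$. An $H^m$ function vanishing in $\Omega$ is a limit of functions in $C_0^\infty(\R^n\setminus\overline\Omega)$. So $Q(u,v)$ depends only on the restrictions of $u,v$ to $\Omega$, and it is bounded on $H^m(\Omega)$.

\begin{lem}\label{lem_dense}
The space $C_0^\infty(\R^n)$ is dense in $H^m(\R^n)\cap L^2(|V|dx)$. Finite linear combinations of the $e_\xi$, $\xi\in\Gamma$, are dense in $X$.
\end{lem}

\begin{proof}
We use Hedberg's approximation theorem, see \cite[Section 3.4]{AH} or \cite{BB}: for real $u\in H^m(\R^n)$ there are compactly supported $u_l\in H^m\cap L^\infty$ with $|u_l|\le|u|$ a.e.\ and $u_l\to u$ in $H^m$. If $u\in L^2(|V|dx)$, a subsequence converges in that space too, by dominated convergence. The mollifications of $u_l$ converge to $u_l$ in $H^m$, and boundedly a.e., hence also in $L^2(|V|dx)$. This proves the first claim.

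For $v\in X$, apply it to $\chi v$, keeping the supports in $U$, and mollify $(1-\chi)v$, which vanishes near $\overline\Omega$. The smooth approximants so obtained have rapidly convergent expansions in the $e_\xi$.
\end{proof}

In particular, \eqref{eq_gard} holds on $H^m(\R^n)\cap L^2(|V|dx)$. By \eqref{eq_fb} and \eqref{eq_gard}, two decompositions of $q$ give equivalent norms on smooth functions, so $\cH_q$ and $\cC_q$ depend only on $q$. Extending by zero, we see that $a_q$ satisfies G\aa rding's inequality on $\{v\in\cH_q:\gamma v=0\}$. The Dirichlet problem is thus Fredholm of index zero. If it is uniquely solvable, $\cC_q$ is the graph of a map defined on $\gamma\cH_q$. When $\cH_q=H^m(\Omega)$, this is the Dirichlet--to--Neumann map of \cite{KU}.

\begin{proof}[Proof of Corollary \ref{cor_1}, and of admissibility in Theorem \ref{thm_2}]
By the Leibniz rule and Sobolev embedding, the product of two $H^m$ functions lies in $W^{m,p_*'}$, in $W^{m,1}$ and in $L^{r'}$, where primes denote dual exponents. Let $f$ belong to $W^{-m,p_*}$, to $L^r$, or to the class in Theorem \ref{thm_2}(b). Approximating $f$ by smooth functions, we get for every $\varepsilon>0$
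\[
|f(u,v)|\le\varepsilon\|u\|_{H^m}\|v\|_{H^m}+C_\varepsilon\|u\|\|v\|.
\]
This gives admissibility in (ii) and in Theorem \ref{thm_2}, with $V=0$. In (i) we take $Q=0$, use $\Re q\ge|q|-2|q''|$, and apply the last estimate to $|q''|$. In (iii), compact support and Sobolev embedding give $q\in W^{-m,p_*}\cap H^{-1-m/2}$. The corollary now follows from Theorem \ref{thm_1}.
\end{proof}

\begin{lem}\label{lem_identity}
Let $q_1,q_2$ be admissible, with $\cC_{q_1}=\cC_{q_2}$. Put $\phi=Eg_1$ and $\psi=Eg_2$. Suppose that $r_1\in X_1$ solves \eqref{eq_r} for $(q_1,g_1)$, and that $r_2\in X_2$ solves \eqref{eq_radj} for $(q_2,g_2)$. Then
\begin{equation}\label{eq_id}
q_1(\phi+r_1,\psi)=q_2(\phi,\psi+r_2).
\end{equation}
If $V_1=V_2=0$, then also $(q_1-q_2)(\phi+r_1,\psi+r_2)=0$.
\end{lem}

\begin{proof}
Let $v\in\cH_{q_1}$ with $\gamma v=0$. Testing \eqref{eq_r} with the zero extension of $e^{\tau x_1}v$, and using $P_\tau\phi=0$, we see that $u_1=e^{\tau x_1}(\phi+r_1)$ is a solution for $q_1$ in $\Omega$. Let $u_2\in\cH_{q_2}$ be a solution for $q_2$ with the same Cauchy data. The zero extension $z$ of $e^{-\tau x_1}(u_2-u_1)$ belongs to $H^m(\R^n)$, and $r_*=r_1+z$ belongs to $X_2$.

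For smooth $v$ we have $a_{q_2}(u_2,e^{-\tau x_1}v)=a_{q_1}(u_1,e^{-\tau x_1}v)$, that is,
\begin{equation}\label{eq_glue}
\langle P_\tau^mz,\overline v\rangle+q_2(\phi+r_*,v)=q_1(\phi+r_1,v).
\end{equation}
Take $v=\psi$. Since $z$ has compact support and $P_\tau^*\psi=0$, we obtain
\begin{equation}\label{eq_half}
q_2(\phi+r_*,\psi)=q_1(\phi+r_1,\psi).
\end{equation}
Next take $v=e_\xi$, $\xi\in\Gamma$. Then \eqref{eq_glue} reads
\[
b_2(r_*,v)+q_2(\phi,v)=b_1(r_1,v)+q_1(\phi,v)=0.
\]
By Lemma \ref{lem_dense}, the left side vanishes for all $v\in X_2$, in particular for $v=r_2$. Comparing with \eqref{eq_radj} for $v=r_*$, we get
\[
q_2(\phi,r_2)=-b_2(r_*,r_2)=q_2(r_*,\psi).
\]
Together with \eqref{eq_half}, this is \eqref{eq_id}.

If $V_1=V_2=0$, then \eqref{eq_glue} extends by continuity to $v=\psi+r_2$. It gives
\[
(q_1-q_2)(\phi+r_1,\psi+r_2)=b_2(z,r_2)+q_2(z,\psi),
\]
which vanishes by \eqref{eq_radj}.
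\end{proof}

\end{document}
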